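\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title{Totally Unimodular Congestion Games:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Del Pia, Ferris and Michini proved that a pure Nash equilibrium of a symmetric totally unimodular congestion game can be computed in strongly polynomial time. Their proof calls Tardos's algorithm, which itself calls a polynomial-time algorithm for linear programming.

We give a short proof that cites no algorithm for linear programming. It has one subroutine: adjust prices a fixed number of times, then fix the variable whose average price is farthest from zero. Two estimates show that the variable gets a correct value. We still obtain a global minimizer of the potential, and hence also a socially optimal state when the delays are weakly convex.
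\end{abstract}

\section{Introduction}

Every congestion game has a pure Nash equilibrium, since any minimizer of Rosenthal's potential is one \cite{Ros}. How hard it is to find an equilibrium depends on the strategy sets. For network congestion games, Fabrikant et al.~\cite{FPT} showed that the problem is PLS-complete in general, and that it reduces to minimum cost flow when the game is symmetric.

Del Pia et al.~\cite[Theorem~1]{DFM} extended the positive result to symmetric \emph{totally unimodular (TU) congestion games}. They find the optimal loads of the resources with one linear program. They then extract the strategies with a second family of linear programs, following Baum and Trotter \cite{BT}. Kleer and Sch\"afer \cite{KS} carried this plan over to box-totally dual integral polytopes with the integer decomposition property, again with linear programming as a subroutine.

In these arguments, strong polynomiality comes from the subroutine. The proof in \cite{DFM} uses the algorithm of Tardos \cite{Tar86}, and through it the ellipsoid method or an interior point method. One could substitute Chubanov's algorithm for programs with binary optima \cite{Chu}, or the recently announced algorithms for general linear programs (see \cite{LTF}), but each of these needs a paper of its own. Nor can this part of the work be skipped: with one player, the theorem already says that binary TU programs are solvable in strongly polynomial time.

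\paragraph{Our results.}
We prove the theorem of \cite{DFM} in full, including this part. We quote only basic properties of TU matrices and the existence of an optimal basis for a linear program. The main simplification is the proof of Proposition~\ref{p: binary}, which replaces both Tardos's algorithm and the solver inside it by a one-line recurrence. It needs no feasible starting point, no rounding of the costs and no proximity theorem. We then write the game with equations, so that aggregation and decomposition become the same task: to choose columns of a matrix with a prescribed sum. The gain is in the proof and not in speed, as our running time is a polynomial of high degree.

\paragraph{Related techniques.}
The plan of aggregating and then decomposing is that of \cite{DFM}. Making $N$ copies of a resource comes from \cite{FPT}, and splitting off one player through a fractional solution comes from \cite{BT}. The statement of Proposition~\ref{p: binary} follows from \cite{Tar86}. The idea of normalizing the costs and fixing a variable of large reduced cost is also due to Tardos \cite{Tar85,Tar86}. Our recurrence is the classical subgradient method, with its usual distance estimate \cite{Sho}.

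Simple iterative methods were applied to TU programs by Maurras et al.~\cite{MTA} and by Hinder \cite{Hin}, who bounds the dual solution as we do. Dadush et al.~\cite{DNV} run Tardos's framework with approximate solvers. Closest to our subroutine is the work of Cole et al.~\cite{CHTV}, who combine a fast gradient method with variable fixing to obtain approximate solutions in weakly polynomial time. What we add is the observation that, for binary TU programs, the subgradient estimate directly determines one coordinate of an exact optimum.

\section{Preliminaries}

\paragraph{Congestion games.}
There are $N$ players and $n$ resources. Player $i$ picks a \emph{strategy} $x^i\in\{0,1\}^n$, the incidence vector of the resources she uses. In the \emph{state} $x=(x^1,\dots,x^N)$, resource $j$ has load $t_j(x)=\sum_i x^i_j$, and player $i$ pays $f^i(x)=\sum_{j:\,x^i_j=1} d_j(t_j(x))$. The \emph{delay functions} $d_j:\{1,\dots,N\}\to\Z$ are nondecreasing and may take negative values. A state is a \emph{pure Nash equilibrium} if no player can pay less by changing only her own strategy. Rosenthal's \emph{potential} is
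\[
\phi(x)=\sum_{j=1}^n\ \sum_{k=1}^{t_j(x)} d_j(k).
\]
The difference $\phi(x)-f^i(x)$ is the potential with player $i$ removed, so it does not depend on $x^i$. Hence every minimizer of $\phi$ is a pure Nash equilibrium \cite{Ros}.

\paragraph{Totally unimodular congestion games.}
A matrix is \emph{TU} if all its minors lie in $\{0,\pm1\}$. In a \emph{symmetric TU congestion game}, all players choose from the same nonempty set
\[
\{v\in\{0,1\}^n : Av\ge b\},
\]
where $A$ is an $m\times n$ TU matrix and $b\in\Z^m$. An algorithm is \emph{strongly polynomial} if it performs a number of arithmetic operations and comparisons polynomial in the dimensions (here $n,m,N$), on numbers whose size is polynomial in that of the input.

A matrix stays TU when we delete, permute or repeat rows or columns, append a signed unit vector as a row or column, or perform a Gauss--Jordan pivot \cite[Chapter~19]{Sch}. By Cramer's rule, the inverse of a nonsingular TU matrix has entries in $\{0,\pm1\}$.

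\paragraph{Optimal bases.}
Consider a feasible linear program
\begin{equation}\label{e: LP}
\min\{c^\top y : My=h,\ y\in[0,1]^s\},
\end{equation}
where $M$ is an $r\times s$ matrix. If $M$ has rank $r$, the program has an \emph{optimal basis} \cite[Chapter~8]{Chv}. That is, there are a nonsingular $r\times r$ submatrix $B$ of $M$ and a feasible point $y^*$, binary outside the columns of $B$, such that $u^*=-(B^\top)^{-1}c_B$ satisfies
\begin{equation}\label{e: optimality}
(c+M^\top u^*)^\top(y-y^*)\ge0\qquad\text{for all } y\in[0,1]^s.
\end{equation}
In particular, $y^*$ is optimal. If $M$ is TU and $h$ is integral, then $B^{-1}$ has entries in $\{0,\pm1\}$, so
\begin{equation}\label{e: small}
y^*\in\{0,1\}^s\qquad\text{and}\qquad \|u^*\|_\infty\le r\|c\|_\infty .
\end{equation}
We use the basis only in the analysis and never compute it.

\section{Symmetric TU congestion games}

\paragraph{Binary programs.}
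We begin with the subroutine.

\begin{proposition}\label{p: binary}
If $M$ is TU, $h$ and $c$ are integral, and \eqref{e: LP} is feasible, then a binary optimal solution of \eqref{e: LP} can be found in strongly polynomial time.
\end{proposition}

\begin{proof}
It suffices to find one coordinate of some binary optimal solution. Substituting its value in the given program leaves a program of the same kind with one variable fewer, and we repeat.

By Gauss--Jordan elimination, we may assume that $M=(\,I\ \ D\,)$, and we still write $r$ for the number of rows. If $r=s$, the solution is $y=h$, so let $r<s$. Subtract multiples of the rows of $M$ from $c$ to make its first $r$ entries zero; this shifts the objective by a constant. If now $c=0$, every feasible point is optimal, and we may replace $c$ by the last unit vector. Finally, scale $c$ so that $\|c\|_\infty=s^4$. Let $y^*,u^*$ satisfy \eqref{e: optimality} and \eqref{e: small} for this program.

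Set $K=s^8$ and $u^0=0$. For $k=0,\dots,K-1$, compute
\begin{equation}\label{e: recurrence}
p^k=c+M^\top u^k,\qquad y^k=\mathbf 1[\,p^k<0\,],\qquad u^{k+1}=u^k+My^k-h.
\end{equation}
Here $y^k$ is the incidence vector of the negative entries of the \emph{price vector} $p^k$, so it minimizes $(p^k)^\top y$ over $\{0,1\}^s$. Let $\bar p$ and $\bar u$ be the averages of $p^k$ and $u^k$ over these $K$ steps, and choose $j$ maximizing $|\bar p_j|$. We claim that
\[
y^*_j=\mathbf 1[\,\bar p_j<0\,].
\]
With $\sigma=1-2y^*_j\in\{\pm1\}$, it is enough to prove $\sigma\bar p_j>0$. This follows from the two estimates
\[
|\bar p_j|\ge s^3\qquad\text{and}\qquad \sigma\bar p_j>-s^3 .
\]

For the first estimate, note that the first $r$ entries of $\bar p=c+M^\top\bar u$ form the vector $\bar u$. Thus
\[
s^4=\|\bar p-M^\top\bar u\|_\infty\le(1+r)\,|\bar p_j|\le s\,|\bar p_j|.
\]

For the second, use $h=My^*$ to write
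\[
(u^k-u^*)^\top(My^k-h)=\big(p^k-(c+M^\top u^*)\big)^\top(y^k-y^*)\le(p^k)^\top(y^k-y^*)\le\sigma p^k_j .
\]
The first inequality is \eqref{e: optimality}. The last holds because, at prices $p^k$, the vector $y^k$ costs no more than $y^*$ with its $j$th coordinate flipped. The entries of $My^k-h=M(y^k-y^*)$ lie in $[-s,s]$, so expanding the square gives
\[
\|u^{k+1}-u^*\|_2^2\le\|u^k-u^*\|_2^2+2\sigma p^k_j+s^3 .
\]
By \eqref{e: small}, $\|u^*\|_2^2\le r^3s^8<Ks^3$. Summing over $k$, we get
\[
0\le\|u^K-u^*\|_2^2<Ks^3+2K\sigma\bar p_j+Ks^3,
\]
which is the second estimate. The claim follows.

There are at most $s$ rounds, each with one elimination and $s^8$ steps of \eqref{e: recurrence}. Each round starts from the original costs. During elimination, $M$ stays TU and $h$ stays integral with entries in $[-s,s]$. The vectors $u^k$ are integral with $\|u^k\|_\infty\le sK$. Hence all numbers have polynomial size.
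\end{proof}

\paragraph{Nash equilibria.}
The main theorem of \cite{DFM} takes $N$ calls to this subroutine.

\begin{theorem}\label{t: Nash}
In a symmetric TU congestion game, a state of minimum potential, and thus a pure Nash equilibrium, can be computed in strongly polynomial time.
\end{theorem}

\begin{proof}
Append the inequalities $-v_j\ge-1$ to $Av\ge b$, and raise to $-n$ every entry of $b$ that is smaller. The strategies are now exactly the nonnegative integer solutions of $Av\ge b$, and each has slack at most $2n$ in every row.

Form a TU matrix $M$ with costs on its columns as follows. For each resource $j$, take $N$ copies of column $j$ of $A$, called \emph{tickets for $j$}, with costs $d_j(1),\dots,d_j(N)$. Add $2nN$ copies of each column of $-I$, with cost zero. Call a set of columns of $M$ a \emph{$k$-bundle} if their sum is $kb$.

Every state $x$ gives an $N$-bundle of cost $\phi(x)$: take the first $t_j(x)$ tickets for each $j$, and cancel the players' total slack with columns of $-I$. So Proposition~\ref{p: binary}, with $h=Nb$, finds an $N$-bundle $S$ of cost at most $\min\phi$.

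If we give weight $1/k$ to each column of a $k$-bundle, the weighted sum is $b$. So Proposition~\ref{p: binary}, applied to these columns with $h=b$, finds a $1$-bundle among them, and the rest is a $(k-1)$-bundle. Doing this for $k=N,\dots,2$ partitions $S$ into $1$-bundles $S^1,\dots,S^N$.

Let $\bar x^i_j$ be the number of tickets for $j$ in $S^i$. The other columns of $S^i$ are nonpositive, so $A\bar x^i\ge b$, and $\bar x^i$ is a strategy. The set $S$ holds $t_j(\bar x)$ tickets for $j$. As $d_j$ is nondecreasing, they cost at least as much as the first $t_j(\bar x)$ tickets. Hence $\phi(\bar x)$ is at most the cost of $S$, and $\bar x$ minimizes $\phi$.

We made $N$ calls, each with $m+n$ rows and $O(nN(m+n))$ columns, so the algorithm is strongly polynomial.
\end{proof}

\paragraph{Socially optimal states.}
A state is \emph{socially optimal} if it minimizes $\gamma(x)=\sum_i f^i(x)$. Put $d'_j(1)=d_j(1)$ and $d'_j(k)=k\,d_j(k)-(k-1)\,d_j(k-1)$ for $k\ge2$. The function $d_j$ is \emph{weakly convex} if $d'_j(2)\le\dots\le d'_j(N)$. Since Theorem~\ref{t: Nash} gives a global minimizer, the second theorem of \cite{DFM} follows by the reduction used there.

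\begin{theorem}
In a symmetric TU congestion game with weakly convex delay functions, a socially optimal state can be computed in strongly polynomial time.
\end{theorem}

\begin{proof}
We have $d'_j(2)-d'_j(1)=2(d_j(2)-d_j(1))\ge0$, so each $d'_j$ is nondecreasing. The potential of the game with delays $d'_j$ telescopes to $\gamma$. Apply Theorem~\ref{t: Nash} to that game.
\end{proof}

\end{document}
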